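# Long Distance Contributions to Inclusive Radiative $B$ Decays and the Extraction of $V_{td}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The CP-averaged inclusive rate for $B\to X_d+\gamma$ is usually taken to be free of long distance up-quark corrections of first order in $\Lambda_{QCD}/m_b$. We show that the spectator quark generates such a correction, which the NNLO prediction omits. At lowest order in $\alpha_s$ we derive all spectator-dependent terms of order $|V_{ub}|^2\Lambda_{QCD}/m_b$ in the $B^-$, $\bar B^0$ and $\bar B_s$ photon spectra. They involve four matrix elements, and the dominant part is fixed by $B^-\to\gamma\ell\bar\nu$. We estimate that it raises the $B^-$ rate above $1.6$ GeV by about 17%, so that ignoring it biases $|V_{td}|$ from the isospin-averaged rate by about 4%. We also show that near the endpoint the whole tree contribution is monotonic in the photon energy. This gives upper and lower bounds on $|V_{td}/V_{ts}|$ that need no model of annihilation or photon fragmentation.

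## 1. Introduction

The ratio $|V_{td}/V_{ts}|$ is best known from neutral $B$ mixing. Radiative decays probe a different loop, so a determination from them tests the Standard Model (SM), provided that the long distance (LD) contributions can be separated from the short distance (SD) ones.

Atwood, Blok and Soni [1] examined this problem for $B\to\rho+\gamma$ and related modes. They found that LD terms proportional to $V_{ub}$ can be serious and can differ between charged and neutral mesons, and they described the exclusive amplitudes by four hadronic quantities. These amplitudes have since been studied with QCD factorization and sum rules [2, 3], and the annihilation amplitude has been related to $B\to\gamma\ell\bar\nu$ [4]. The exclusive method is now limited by form factors [5].

The inclusive ratio $\Gamma(B\to X_d\gamma)/\Gamma(B\to X_s\gamma)$ needs no form factors [6]. Benzke, Lee, Neubert and Paz [7] showed that the interference of the up-quark loop with the SD amplitude drops out of the CP-averaged rate at order $\Lambda/m_b$, where $\Lambda\equiv\Lambda_{QCD}$. Since then $B\to X_d\gamma$ has been regarded as about as clean as $B\to X_s\gamma$ [8]. Its CP- and isospin-averaged branching ratio at NNLO is [9]

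$$
BR(B\to X_d\gamma)=\left(1.73^{+0.12}_{-0.22}\right)\times10^{-5},\qquad E_\gamma>1.6\ \text{GeV}. \tag{1}
$$

This includes the decay $b\to u\bar ud\gamma$ of a free quark. That decay contributes between 2% and 11%, depending on how collinear photon emission is modelled [9, 10].

Eq. (1) contains no term in which the spectator enters the $V_{ub}$ vertex. Ref. [1] noted in passing that a constituent quark model gives about $10^{-5}$ for the annihilation process $B^-\to\bar ud\gamma$. As far as we know, this process has not been incorporated in the heavy quark expansion of the inclusive rate. Here we treat it, together with the other effects of the same order, for

$$
B^-\to X_d+\gamma,\qquad \bar B^0\to X_d+\gamma,\qquad \bar B_s\to X_d+\gamma, \tag{2}
$$

where $X_d$ is any charmless state produced by a $b\to d$ transition.

We find that these spectator effects begin at order $\Lambda/m_b$, two powers earlier than in lifetimes. Their general form is given in eqs. (19)–(21), and eq. (15) allows the largest one to be subtracted using data. Eq. (24) then bounds $|V_{td}/V_{ts}|$ from both sides, whatever the size of the tree contribution.

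We use the resolved-photon method of Refs. [7, 11]; gluonic spectator effects in $b\to s\gamma$ were also studied in Ref. [12]. The color analysis follows that used for lifetimes [13]. As in Ref. [7], hard and hard-collinear interactions are treated at tree level and soft interactions to all orders. We do not prove factorization at higher orders in $\alpha_s$.

## 2. The Role of the Spectator in $B\to X_d+\gamma$

### 2.1 Conversion of a Quark into the Photon

Let $\xi_j=V_{jb}V_{jd}^*$ and $\kappa=\xi_u/\xi_t$. We need the terms

$$
H=\frac{4G_F}{\sqrt2}\left[\xi_u(C_1O_1+C_2O_2)-\xi_tC_7O_7+\dots\right], \tag{3}
$$

$$
O_1=(\bar d_i\gamma^\mu P_Lu_j)(\bar u_j\gamma_\mu P_Lb_i),\qquad
O_2=(\bar d_i\gamma^\mu P_Lu_i)(\bar u_j\gamma_\mu P_Lb_j),
$$

$$
O_7=\frac{e\,m_b}{16\pi^2}\,\bar d\,\sigma^{\mu\nu}F_{\mu\nu}P_Rb .
$$

We take $D_\mu=\partial_\mu+ieQA_\mu$, so that $C_7<0$, and define

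$$
a_1=C_2+\tfrac13C_1,\qquad a_2=C_1+\tfrac13C_2,
$$

$$
c_1=\tfrac13(C_1^2+C_2^2)+2C_1C_2,\qquad c_8=2(C_1^2+C_2^2). \tag{4}
$$

The meson has mass $M$ and velocity $v$. The photon has momentum $q=En$, with $n^2=0$ and $n\cdot v=1$. We set $\bar n=2v-n$ and $x=2E/m_b$, and choose the polarization $\epsilon$ orthogonal to $n$ and $v$.

Suppose that a light quark $\psi$ leaves the weak vertex, emits the photon, and is left with a soft momentum $k$. An incoming spectator antiquark corresponds to negative $k^0$. The vertex and propagator give

$$
\bar\psi\;\to\;eQ\,\bar\psi\,\frac{\not\epsilon^*(\not q+\not k)}{(q+k)^2+i0}\simeq\frac{eQ}{2}\,\bar\chi\not\epsilon^*\not n,
\qquad
\bar\chi=-i\int_0^\infty dt\,\bar\psi(tn)[tn,0]. \tag{5}
$$

The integral represents $1/(n\cdot k+i0)$, and the Wilson line $[tn,0]$ sums the soft gluons attached to the propagator. The same calculation for an antiquark gives $\psi\to\frac12eQ\not n\not\epsilon^*\chi$.

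Now write $\not n=\sum w\bar w/E$, where $w$ are massless spinors of momentum $q$. The weak vertex selects the left-handed $w$. The amplitude is therefore the ordinary amplitude for $b\to u\bar ud$, with one quark of momentum $q$ and color $i$ replaced by the soft operator

$$
\frac{eQ}{\sqrt{2E}}\,\eta_i,\qquad \eta_i=\frac{\bar\chi_i\not\epsilon^*w}{\sqrt{2E}} . \tag{6}
$$

The operator $\eta$ does not depend on $E$, and it is nonzero only for a left-handed photon. If the antiquark converts, $\eta$ is replaced by $\eta^\dagger$ up to a phase, and the photon is right-handed.

We can now count powers. A term in the rate that depends on the spectator flavor needs a pair of soft light-quark fields, which costs $\Lambda^3/m_b^3$. Each propagator in (5) has virtuality $m_b\Lambda$ and gains a factor $m_b/\Lambda$. At order $\alpha_s^0$ there is at most one such propagator in the amplitude and one in its conjugate.

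A term of order $\Lambda/m_b$ thus needs a conversion on both sides of the cut, with the other two partons energetic. That pair is $d\bar u$, $u\bar u$ or $ud$. The three cases have different quantum numbers and do not interfere, so it is enough to compute each one.

The hard factors are those of polarized muon decay. Let $\sigma=\pm$ denote the $b$ spin along the photon direction. Then

$$
|{\cal M}|^2\propto(p_u\cdot p_d)(p_{\bar u}\cdot r_\sigma),\qquad r_+=\bar n,\quad r_-=n .
$$

The unobserved pair has momentum $P=m_bv-q$, with

$$
P^2=m_b^2(1-x),\qquad P\cdot n=m_b,\qquad P\cdot\bar n=m_b(1-x).
$$

Averaging over the pair's phase space gives $\langle p^\mu p'^\nu\rangle=(P^2g^{\mu\nu}+2P^\mu P^\nu)/12$. It also removes the terms off-diagonal in $\sigma$, by rotational symmetry about the photon axis.

For a quark of momentum $q$ the averaged $|{\cal M}|^2$ is $Em_b^2(1-x)/3$ when $\sigma=+$ and $Em_b^2/6$ when $\sigma=-$. For the antiquark it is $Em_b^2(1-x)$ and $0$. Including the measure $x\,dx$, we have $d\Gamma/dx\,d\Omega=\Gamma_bf/4\pi$ apart from color, with

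$$
f_+=8x^2(1-x),\qquad f_-=4x^2,\qquad \bar f_+=24x^2(1-x),\qquad \bar f_-=0 . \tag{7}
$$

Here $\Gamma_b=G_F^2m_b^5|\xi_u|^2/192\pi^3$, and the bar refers to the antiquark. By (6), conversion multiplies these spectra by $e^2Q^2/2E=4\pi\alpha Q^2/(m_bx)$ and by a soft matrix element. We write

$$
K=4\pi\alpha\,\Gamma_b/m_b .
$$

### 2.2 The Long Distance Contributions from Annihilation and $W$ Exchange

Consider $1-x\gg\Lambda/m_b$, or an integral over a range of that size. Soft momenta then drop out of the phase space, and the soft final states are summed by completeness. The Wilson lines of the two energetic partons cancel between the amplitude and its conjugate.

Let $h_\sigma$ annihilate a static $b$ quark of spin $\sigma$, with $\sum_\sigma\langle B|h_\sigma^\dagger h_\sigma|B\rangle=2M$. For $\eta$ of flavor $u$, define

$$
s_\sigma=\big\langle(\eta h_\sigma)^\dagger(\eta h_\sigma)\big\rangle_{\rm val},\qquad
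o_\sigma=\big\langle(\eta T^ah_\sigma)^\dagger(\eta T^ah_\sigma)\big\rangle_{\rm val}, \tag{8}
$$

$$
\langle O\rangle_{\rm val}=\frac{\langle B^-|O|B^-\rangle-\langle\bar B^0|O|\bar B^0\rangle}{2M}.
$$

These four quantities are real and of order $\Lambda$. The subtraction removes everything that is independent of the spectator flavor, including ordinary quark-to-photon fragmentation. There is therefore no double counting with eq. (1).

If the field $\bar u$ converts, the $B^-$ annihilates into $d\bar u\gamma$. Suppressing Dirac matrices,

$$
C_1O_1+C_2O_2=a_1(\bar du)(\bar ub)+2C_1(\bar dT^au)(\bar uT^ab).
$$

The color sum over the energetic pair gives $3$ for the singlet and $\delta^{ab}/2$ for the octet. Hence

$$
\frac{d\Gamma_{\rm ann}}{dx}=\frac{KQ_u^2}{x}\sum_\sigma f_\sigma\left(3a_1^2s_\sigma+2C_1^2o_\sigma\right). \tag{9}
$$

If the field $\bar d$ converts, the process is $W$ exchange, $b\bar d\to u\bar u\gamma$. A Fierz transformation interchanges $C_1$ and $C_2$. By isospin, the valence matrix elements of flavor $d$ in the $\bar B^0$ are again those in (8). Thus

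$$
\frac{d\Gamma_{\rm exch}}{dx}=\frac{KQ_d^2}{x}\sum_\sigma f_\sigma\left(3a_2^2s_\sigma+2C_2^2o_\sigma\right). \tag{10}
$$

### 2.3 The Long Distance Contribution from Pauli Interference

If the field $u$ converts, it leaves a soft $\bar u$ that interferes with the spectator of the $B^-$. The color structure of the operator is $\bar d_i\bar u_j(C_2u_ib_j+C_1u_jb_i)$. Replacing $u$ by $\eta^\dagger$, squaring, and summing over $i$ and $j$ gives

$$
(C_1^2+C_2^2)\,h_j^\dagger\eta_i\eta_i^\dagger h_j+2C_1C_2\,h_i^\dagger\eta_j\eta_i^\dagger h_j .
$$

The operators $\eta$ and $\eta^\dagger$ lie on the null plane $n\cdot y=0$ and contain only the canonical components $\not n\psi$. In the gauge $n\cdot A=0$ their anticommutator is therefore a c-number. It multiplies $h^\dagger h$ and cancels in $\langle\ \rangle_{\rm val}$, so we may reorder them with a minus sign. Color completeness gives

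$$
h_j^\dagger\eta_i^\dagger\eta_ih_j=\tfrac13(\eta h)^\dagger(\eta h)+2(\eta T^ah)^\dagger(\eta T^ah),
$$

and we obtain

$$
\frac{d\Gamma_{\rm Pauli}}{dx}=-\frac{KQ_u^2}{x}\,\bar f_+\left(c_1s_++c_8o_+\right). \tag{11}
$$

### 2.4 The Vacuum Term and $B^-\to\gamma\ell\bar\nu$

The intermediate states in $s_\sigma$ include the vacuum. Its contribution follows from the definition of the $B$-meson distribution amplitude [14]:

$$
\langle0|\bar u(tn)[tn,0]\not n\,\Gamma h|B^-\rangle=-\frac{if_BM}{4}\,{\rm Tr}\big[\not n\,\Gamma(1+\not v)\gamma_5\big]\int_0^\infty d\omega\,e^{-i\omega t}\phi_+(\omega). \tag{12}
$$

The $t$ integral in (5) gives $-1/\lambda_B$, where $\lambda_B^{-1}=\int d\omega\,\phi_+/\omega$. For a left-handed photon, ${\rm Tr}[\not\epsilon^*\not n\gamma^\mu\not vP_R]=-4\epsilon^{*\mu}$. Therefore

$$
W^\mu\equiv\frac{eQ_u}{2}\langle0|\bar\chi\not\epsilon^*\not n\gamma^\mu P_Lh|B^-\rangle=-\frac{ieQ_uf_BM}{2\lambda_B}\,\epsilon^{*\mu}. \tag{13}
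$$

Let $u_\sigma$ be the unit-normalized static spinor. The current $\bar w\gamma^\mu P_Lu_\sigma$ is a transverse vector of length $\sqrt{2E}$ for $\sigma=+$, and it is parallel to $n$ for $\sigma=-$. Comparison with (6) gives $|\langle0|\eta h_+|B^-\rangle|=f_BM/2\lambda_B$, and so

$$
s_+^{\rm vac}=\frac{f_B^2M}{8\lambda_B^2},\qquad s_-^{\rm vac}=o_\pm^{\rm vac}=0 . \tag{14}
$$

Since $f_B^2\propto N_c$, this is the leading term at large $N_c$. The other valence contributions are smaller by $1/N_c$.

As a check, replace $3a_1^2|V_{ud}|^2$ by $1$ in (9) and insert (14). The result is

$$
\frac{d\Gamma}{dx}=\frac{\alpha G_F^2|V_{ub}|^2M^5Q_u^2f_B^2}{48\pi^2\lambda_B^2}\,x(1-x),
$$

which is the known leading-order spectrum of $B^-\to\gamma\ell\bar\nu$ [15]. It follows that

$$
\frac{d\Gamma_{\rm ann}^{\rm vac}}{dE}=3a_1^2|V_{ud}|^2\,\frac{d\Gamma(B^-\to\gamma\ell\bar\nu)}{dE}. \tag{15}
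$$

This is the inclusive counterpart of the relation in Ref. [4]. The same $B\to\gamma$ matrix element appears on both sides. Hence $|V_{ub}|$, $\lambda_B$ and all corrections to that matrix element are absorbed into the leptonic spectrum. The exact kinematic variable for this term is $x=2E/M$.

### 2.5 Interference with the Short Distance Amplitude

The interference with $O_7$ contains only one propagator of the type (5), so it is of order $\Lambda^2/m_b^2$. We compute its vacuum term because it is enhanced by $4\pi^2$.

The operator $O_7$ creates an energetic $d$ quark, so the four-quark operator must do the same. Its two soft light fields then have flavor $u$, and there is a valence term only for the $B^-$. Conversion of the field $u$ gives the wrong photon helicity. This leaves annihilation.

Apart from $4G_F/\sqrt2$, the two operators that create the hadrons are

$$
\xi_ua_1\,\bar d\not WP_Lu
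\qquad\text{and}\qquad
-\xi_tC_7\,\frac{e\,m_bE}{8\pi^2}\,\bar d\not\epsilon^*\not nP_Rh .
$$

The first acts on the vacuum and the second on the $B^-$. Let $\Delta=M-2E$, and let $\omega=\bar n\cdot l$, where $l$ is the spectator momentum. The cut $d$ propagator is $\pi\not\bar n\,\delta(\Delta-\omega)$. We use (12) with $n\to\bar n$, and ${\rm Tr}[\not\epsilon\not\bar n\not\epsilon^*\not nP_R]=8$. This gives

$$
\int d^4y\,e^{i(Mv-q)\cdot y}\langle0|(\bar u\not W^*P_Ld)(y)\,(\bar d\not\epsilon^*\not nP_Rh)(0)|B^-\rangle
=\frac{\pi eQ_uf_B^2M^2}{\lambda_B}\,\phi_+(\Delta).
$$

Adding the complex conjugate and including the phase space $E\,dE/(8\pi^2M)$, we find

$$
\frac{d\Gamma_{\rm int}}{dE}=-\frac{\alpha G_F^2}{\pi^2}\,{\rm Re}(\xi_u^*\xi_t)\,a_1C_7Q_u\,\frac{f_B^2Mm_bE^2}{\lambda_B}\,\phi_+(M-2E). \tag{16}
$$

At this order $\int d\omega\,\phi_+=1$ and $E\simeq m_b/2$. Dividing by $\Gamma_{SD}=\alpha G_F^2m_b^5|\xi_t|^2C_7^2/32\pi^4$ gives

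$$
\frac{\Gamma_{\rm int}}{\Gamma_{SD}}=\frac{4\pi^2Q_ua_1f_B^2M}{|C_7|\,m_b^2\lambda_B}\,{\rm Re}\,\kappa . \tag{17}
$$

The sign agrees with that of the exclusive annihilation amplitude [3]. The CKM input of Ref. [9] is

$$
\kappa=\left(0.007^{+0.015}_{-0.011}\right)-0.404\,i , \tag{18}
$$

so (17) is suppressed in the SM. The terms (9)–(11) are proportional to $|\kappa|^2$ and have no such suppression.

## 3. Four Matrix Elements Control the Spectator Effects in All Three Mesons

Write each spectrum as a common part plus a valence part $d\,\delta\Gamma/dx$. Collecting (9)–(11), the terms of order $|\xi_u|^2\alpha_s^0\Lambda/m_b$ are

$$
\begin{aligned}
\frac{d\,\delta\Gamma(B^-)}{dx}=KQ_u^2\Big\{&8x(1-x)\big[3(a_1^2-c_1)s_++(2C_1^2-3c_8)o_+\big]\\
&+4x\big[3a_1^2s_-+2C_1^2o_-\big]\Big\},
\end{aligned} \tag{19}
$$

$$
\begin{aligned}
\frac{d\,\delta\Gamma(\bar B^0)}{dx}=KQ_d^2\Big\{&8x(1-x)\big[3a_2^2s_++2C_2^2o_+\big]\\
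&+4x\big[3a_2^2s_-+2C_2^2o_-\big]\Big\},
\end{aligned} \tag{20}
$$

$$
\frac{d\,\delta\Gamma(\bar B_s)}{dx}=0 . \tag{21}
$$

These equations do not assume vacuum dominance. The common part is the same for $B^-$ and $\bar B^0$ by isospin, and for $\bar B_s$ by SU(3). All the terms are CP-even, so they survive the average over charge-conjugate decays.

The singlet matrix elements can be measured without reference to $V_{td}$. In $b\to u\ell\bar\nu$ the only quark that can convert is the $u$, and the color structure is a singlet. The derivation of (9) then gives

$$
\frac{d}{dx}\Big[\Gamma(B^-\to X_u\ell\bar\nu\gamma)-\Gamma(\bar B^0\to X_u\ell\bar\nu\gamma)\Big]
=\frac{KQ_u^2}{|V_{ud}|^2}\big[8x(1-x)s_++4xs_-\big], \tag{22}
$$

where $X_u$ includes the vacuum. In principle the two shapes separate $s_+$ from $s_-$. The two shapes in the difference of (19) and (20) then determine $o_+$ and $o_-$.

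## 4. The Photon Spectrum Bounds $V_{td}$ from Both Sides

The common part still contains the fragmentation term, which is responsible for the 2–11% range quoted below eq. (1). Near the endpoint it can be bounded together with the spectator terms.

Let $U(E)$ be the whole spectrum from the squared tree amplitude for $b\to u\bar ud\gamma$ and its crossings, without the subtraction made in (8). Take $\Delta=M-2E\ll M$. The energetic quarks now form one jet along $\bar n$, and soft gluons couple to its total color through a Wilson line.

Let the soft final state $Y$ have momentum $p_Y$. Since $Mv-q=\frac12(M\bar n+\Delta n)$, the jet has invariant mass

$$
P^2=M(\Delta-\omega)+O(\Delta^2),\qquad \omega=\bar n\cdot p_Y\ge0 .
$$

We separate soft from energetic quarks by a fixed cut on $n\cdot k$. There are three kinds of contribution, and each depends on $\Delta$ at leading power only through $P^2$.

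1. *Two energetic quarks, $\sigma=-$.* By (7) the hard factor is constant. The contribution of each $Y$ is proportional to $\theta(\Delta-\omega)$.
2. *Two energetic quarks, $\sigma=+$.* The factor $1-x$ in (7) is $P^2/m_b^2$. The contribution is proportional to $(\Delta-\omega)\,\theta(\Delta-\omega)$.
3. *Three energetic quarks.* All propagators are hard, and the leading amplitude depends only on the momentum fractions of the quarks. Three-body phase space is proportional to $P^2$, so the dependence is as in case 2.

In every case the coefficient is the squared modulus of a matrix element between the meson and $Y$. Summing over $Y$ gives

$$
U(E)=\int_0^{\Delta}d\omega\,\big[\rho_0(\omega)+(\Delta-\omega)\rho_1(\omega)\big],\qquad \rho_0,\rho_1\ge0 . \tag{23}
$$

Each contribution has relative corrections of order $\alpha_s$ and $\Delta/M$. Differentiating,

$$
\frac{dU}{d\Delta}=\rho_0(\Delta)+\int_0^\Delta d\omega\,\rho_1(\omega)\ge0 .
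$$

Thus $U$ is non-negative and does not increase with $E$. It cannot imitate the rising side of the SD peak.

Let $N_d$ and $N_s$ be the CP-averaged $b\to d\gamma$ and $b\to s\gamma$ spectra, and write

$$
N_d(E)=\left|\frac{V_{td}}{V_{ts}}\right|^2N(E)+U(E),\qquad N=(1+\varepsilon)N_s .
$$

The function $\varepsilon(E)$ collects the remaining differences between the two decays. These are the terms proportional to ${\rm Re}\,\kappa$, including (16), the terms containing the difference of the $u$ and $c$ loops, and the flavor dependence of the $|\xi_t|^2$ terms. The perturbative part amounts to 1–2% of the integrated rate [6].

Choose $E_2$ near the peak and $E_1<E_2$ on its lower side, so that $N(E_2)>N(E_1)$. The inequalities $0\le U(E_2)\le U(E_1)$ give

$$
\boxed{\;\frac{N_d(E_2)-N_d(E_1)}{N(E_2)-N(E_1)}\;\le\;\left|\frac{V_{td}}{V_{ts}}\right|^2\;\le\;\frac{N_d(E_2)}{N(E_2)}\;} \tag{24}
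$$

The same result holds for two non-overlapping bins of equal width. The lower bound is reached if $U$ is flat between the two energies, and the upper bound if $U(E_2)=0$. To allow for corrections to (23), one may assume only $U(E_2)\le\zeta\,U(E_1)$ with some $\zeta>1$. The two terms at $E_1$ in (24) are then multiplied by $\zeta$, provided the denominator stays positive.

The upper bound is a positivity statement of the kind given by Fleischer and Recksiegel [16]. The lower bound rests on (23), and we have not found it in earlier work. Neither bound requires a fragmentation function, a light-quark mass or vacuum dominance for $U$.

Eq. (23) also shows why the present effects are absent from the analysis of Ref. [7]. For $\Delta\sim\Lambda$, $U$ is of order $\Lambda^2/m_b^2$ relative to the SD peak, which is beyond the order considered there. But the peak has width $\Lambda$, while $U$ extends over a range of order $m_b$. Its spectator part is therefore a first-order correction to the integrated rate. The result of Ref. [7] on the up-quark loop is unaffected.

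## 5. Discussion

For numerical estimates we keep the vacuum term (15). We take $f_B=0.19$ GeV, $M=5.28$ GeV, $\tau_{B^-}=1.638$ ps, $|V_{ub}|=3.6\times10^{-3}$ and $|V_{ud}|=0.974$. At $\mu=4.2$ GeV, $C_1=-0.189$ and $C_2=1.081$ [3], so $3a_1^2|V_{ud}|^2=2.95$. For $E>E_0$ and $\delta=1-2E_0/M$,

$$
\delta BR(B^-)=8.7\times10^{-6}\left(\frac{0.5\ \text{GeV}}{\lambda_B}\right)^2\delta^2(3-2\delta). \tag{25}
$$

We treat $\lambda_B=0.5\pm0.1$ GeV as an effective parameter that normalizes the leptonic rate. It corresponds to $BR(B^-\to\gamma\ell\bar\nu)=(2.0^{+1.1}_{-0.6})\times10^{-6}$ for $E>1$ GeV. For comparison, a QCD sum rule gives $\lambda_B=0.46\pm0.11$ GeV [17]. Belle finds $(1.4\pm1.0\pm0.4)\times10^{-6}$ for this branching ratio and sets a 90% CL limit of $3.0\times10^{-6}$ [18]. The results are in Table 1.

**Table 1.** Vacuum annihilation term. The ranges reflect $\lambda_B$ only.

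| Cut | $\delta^2(3-2\delta)$ | $\delta BR(B^-)/10^{-6}$ | Shift of isospin average$/10^{-6}$ |
|---|---|---|---|
| $E>1.6$ GeV | 0.343 | 3.0 (2.1–4.7) | 1.5 |
| $E>1.9$ GeV | 0.191 | 1.7 (1.2–2.6) | 0.8 |
| $m_X<2.0$ GeV | 0.056 | 0.49 (0.34–0.76) | 0.24 |

For $E>1.6$ GeV the $B^-$ rate rises by about 17%, with a range of 12–26%. The central value in (1) moves from $1.73\times10^{-5}$ to $1.88\times10^{-5}$, which is more than its quoted upper error. A value of $|V_{td}|$ extracted from the isospin average without this term would be about 4% too high. The corresponding term in $B\to X_s\gamma$ is below 0.1% of that rate.

BaBar measured $BR=(9.2\pm2.0\pm2.3)\times10^{-6}$ for $m_X<2$ GeV and obtained $|V_{td}/V_{ts}|=0.199\pm0.022\pm0.024\pm0.002$ [19]. The last row of the table lowers this ratio by about $0.003$. The shift is slightly larger than the assigned theoretical error of $0.002$, though far below the present experimental errors.

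Estimates borrowed from $B\to\rho+\gamma$ understate the effect. The $\rho$ pole contributes $f_\rho^2\,\delta(m_X^2-m_\rho^2)$ to the vector plus axial spectral function, whose partonic value is $1/2\pi^2$. Its share of $\delta^2(3-2\delta)$ is therefore $12\pi^2f_\rho^2m_\rho^2/M^4\simeq0.004$. This is only about 1% of the annihilation rate above $1.6$ GeV.

Neutral mesons are much less affected. For $E>1.6$ GeV, eq. (20) gives

$$
\frac{\delta\Gamma(\bar B^0)}{\Gamma}\approx0.1\%+3\%\,\frac{o_+}{s_+}+9\%\,\frac{o_-}{s_+}. \tag{26}
$$

The octet ratios have not been calculated. If they are at most about $0.1$, like their local analogues [20], the spectator shift of $|V_{td}|$ from neutral mesons is below 1%.

The entries in the table have further uncertainties:

- Pauli interference adds less than 1% to them at $\mu=4.2$ GeV. At $\mu=2.2$ GeV, however, $a_1^2-c_1$ rises from $1.04$ to $1.27$. This suggests corrections of about 20% from nonfactorizable gluons.
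- The non-vacuum terms in (19) are suppressed only by $1/N_c$.
- With $m_b=4.7$ GeV and an effective $|C_7|=0.37$, eq. (17) equals $1.25\,{\rm Re}\,\kappa=(0.9^{+1.9}_{-1.4})\%$ of the SD rate. Since ${\rm Re}\,\kappa$ is accidentally small, corrections to it of order $\alpha_s|\kappa|^2$ may be as large.

The bounds (24) do not depend on the values of the tree matrix elements, but they do require $\varepsilon$. Its nonperturbative part includes the square of the soft-gluon up-quark loop, of order $|\kappa|^2\Lambda^2/m_b^2$, which we have not bounded.

We conclude that inclusive $b\to d\gamma$ spectra should be reported separately for charged and neutral mesons. The neutral spectrum, used with (24), gives $|V_{td}/V_{ts}|$ without a model of the tree contribution. The excess in the charged spectrum can be compared with $B^-\to\gamma\ell\bar\nu$ through (15), which would test the LD contribution directly.
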